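\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\def\BC{{\mathbf C}}\def\BF{{\mathbf F}}\def\BG{{\mathbf G}}
\def\BH{{\mathbf H}}\def\BL{{\mathbf L}}\def\BM{{\mathbf M}}
\def\BS{{\mathbf S}}\def\BT{{\mathbf T}}\def\BX{{\mathbf X}}
\def\BZ{{\mathbf Z}}\def\CW{{\mathcal W}}\def\CE{{\mathcal E}}
\def\GA{{\mathfrak A}}\def\GS{{\mathfrak S}}
\def\rA{{\mathrm A}}\def\rB{{\mathrm B}}\def\rC{{\mathrm C}}
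\def\rD{{\mathrm D}}\def\rE{{\mathrm E}}\def\rF{{\mathrm F}}
\def\rG{{\mathrm G}}\def\eps{\varepsilon}

\title{Automizers of blocks as extended reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rouquier has proved that the automizer of an abelian Sylow $p$-subgroup of a
finite simple group is an extension of an irreducible reflection group, once
$p'$-automorphisms and larger fields of scalars are allowed, provided the Schur
multiplier has no $p$-torsion \cite[Theorem 3.1]{Rou}. He asked whether this
has a counterpart for non-principal blocks with abelian defect groups.

We give such a counterpart for every block with abelian defect group $D$ of
every quasi-simple group, at every prime (Theorem \ref{th:main}). Let $E$ be the
automizer of the block, that is, its inertial quotient, and let $W$ be the
subgroup of $E$ generated by reflections on $\Omega_1(D)$. Alternating groups
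give a family of subgroups of index at most $2$ in reflection groups. Outside
that family,
\begin{center}
$E/W$ is cyclic, or one of \ $C_2\times C_2$, \ $Q_8$, \ $C_7\rtimes C_3$, \
$2^{1+4}_-.D_{10}$.
\end{center}
All these groups occur, the last three only for $p\le 3$. No outer
automorphisms are used and nothing is assumed about the Schur multiplier.

\smallskip
Irreducibility does not survive for non-principal blocks (Proposition
\ref{pr:examples}). For principal blocks, Rouquier's statement holds without
its hypothesis on the multiplier, with the single exception of the O'Nan group
at $p=3$ (Corollary \ref{co:sylow}). The automizer there is generated by
symplectic reflections.

\smallskip
Reflection groups were attached to unipotent blocks, for large primes, by
Brou\'e, Malle and Michel \cite{BMM}, and we rely on their result. For good
primes, with some further restrictions, Enguehard \cite{En2} identifies the
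Brauer category of any block with that of a unipotent block of a possibly
disconnected group, building on \cite{CE1}. Together with \cite{BMM}, this is
the closest earlier result to case (a) of our theorem; tori and inertial
quotients at large primes are also used in \cite{Fan}. At bad primes, unipotent
and quasi-isolated blocks are described in \cite{En1,KM}. For $p=2$ our
statement is close to the classification in \cite{EKKS}. For sporadic groups we
use Noeske's list \cite{No}, see also \cite{Sa}.

What is added here is a reduction to \cite{BMM} valid at all primes, a proof
that the resulting reflections are induced by the quasi-simple group itself,
and the treatment of defect groups that become abelian only modulo the centre.
The classification of finite simple groups is used.

\section{Notation and definitions}

Let $p$ be a prime. If $A$ is a finite abelian group, $A_p$ is its Sylow
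$p$-subgroup and $\Omega_1(A)$ is the group of elements killed by $p$.
A {\em reflection} of a vector space is an automorphism of finite order whose
fixed space is a hyperplane. A {\em symplectic reflection} is an isometry of a
symplectic space whose fixed space has codimension $2$.

Let $b$ be a $p$-block of a finite group $G$, with maximal Brauer pair
$(D,b_D)$. Its {\em automizer} is the $p'$-group $E=N_G(D,b_D)/DC_G(D)$. When
$D$ is abelian we put $V=[\Omega_1(D),E]$, a faithful $\BF_pE$-module, and we
write $W$ for the normal subgroup of $E$ generated by reflections of $V$.

\section{Main result and remarks}

Let $b$ be a block of a quasi-simple group $G$ with abelian defect group $D$,
and let $\bar G=G/Z(G)$. If $\dim V\le1$, then $E=W$.

\begin{thm}
\label{th:main}
If $\dim V\ge2$, one of the following holds.
\begin{itemize}
\item[(a)] $\bar G=\BG^F/Z(\BG^F)$ with $\BG$ simple and simply connected, in
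characteristic different from $p$, and $E/W$ is isomorphic to a subquotient of
$Z(\BG^F)$. If $b$ is principal, then $E=W$ is irreducible on $V$.
\item[(b)] $\bar G$ is alternating, $p$ is odd, and $E$ has index at most $2$
in the irreducible reflection group $\BF_p^\times\wr\GS_{\dim V}$.
\item[(c)] $\bar G$ is sporadic or the Tits group, $p\in\{5,7,11\}$,
$\dim V=2$, $W$ is irreducible and $[E:W]\le3$.
\item[(d)] $V$ can be identified with a finite field $K$ so that
$E\le K^\times\rtimes\Aut(K)$. Here $|K|\le9$, or $\bar G=\PSL_2(K)$ and
$E\le K^\times$.
\item[(e)] $p=3$ and $E=\Sigma\times W$, where $\Sigma$ is an irreducible group
generated by symplectic reflections of $V^W$. Either $\bar G$ is $\rE_6(q)$ or
${}^2\rE_6(q)$, $\dim V=3$, $\Sigma=Q_8$ and $|W|=2$; or $b$ is the principal
block of $ON$, $\dim V=4$, $\Sigma=2^{1+4}_-.D_{10}$ and $W=1$.
\end{itemize}
\end{thm}

The proof occupies \S\ref{se:proof}. The next examples show that (a) cannot be
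improved.

Let us say that a subgroup of $\GL(V)$ has {\em property} (R) if, for some
finite field $K$ and some identification $V=K^n$, it is of the form
$N\rtimes\Gamma$ with $N\le\GL_n(K)$ and $\Gamma\le\Aut(K)$, and the
$K$-reflections in $N$ generate an irreducible group. This is the conclusion of
\cite[Theorem 3.1]{Rou}.

\begin{prop}
\label{pr:examples}
For suitable $p$ and $q$ there are blocks with abelian defect groups of
\begin{itemize}
\item[(i)] $\SL_n(q)$, $n\ge3$, with $E$ cyclic of order $n$ and $W=1$;
\item[(ii)] $\mathrm{Spin}_8^+(q)$, with $E=C_2\times C_2$ and $W=1$;
\item[(iii)] $\SL_{2m}(q)$, $m\ge3$, with $[E:W]=2$ and $H^2(D,\BF_p)^E=0$,
such that no subgroup of $N_{\GL(V)}(E)$ containing $E$ has property {\rm(R)}.
\end{itemize}
\end{prop}

\begin{proof}
Take $p$ prime to the order of the Weyl group and $q\equiv1\pmod p$. Let $T$ be
the split maximal torus. Then $D=T_p$ is a Sylow subgroup with centralizer $T$.
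So every $\theta\in\Irr(T)$ of $p'$-order gives a block whose automizer is the
stabilizer of $\theta$ in the Weyl group. Let $\omega$ be a character of
$\BF_q^\times$ of order $n$, $6$ or $2$ in the respective cases.

In (i), take $\theta(t)=\prod_i\omega(t_i)^i$. The stabilizer is generated by
an $n$-cycle. In (ii), take $\theta\circ\alpha^\vee=\omega$ for each simple
root $\alpha$. This is the barycentre of an alcove, and its stabilizer permutes
regularly the four outer nodes of the affine diagram. Neither group contains a
reflection.

In (iii), take $\theta(t)=\omega(t_1\cdots t_m)$. Then $E=\GS_m\wr\GS_2$,
$W=\GS_m\times\GS_m$, and $V^W$ is a line. The module $V=\Omega_1(D)$ is the
sum of two non-isomorphic, non-trivial, absolutely irreducible orthogonal
modules, so $H^2(D,\BF_p)^E=(V^*\oplus\Lambda^2V^*)^E=0$. Since $\dim V>2$, an
$\BF_p$-reflection can be $K$-semilinear only if $K=\BF_p$. Finally
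$N_{\GL(V)}(E)$ stabilizes $V^W$, hence is reducible.
\end{proof}

In (iii) the group $G$ has no $p$-torsion in its multiplier, and automorphisms
of $G$ stabilizing $(D,b_D)$ normalize $E$. So the statement of \cite{Rou} does
not extend as it stands to non-principal blocks.

\begin{cor}
Outside case {\rm(b)}, the group $E/W$ is cyclic or one of $C_2\times C_2$,
$Q_8$, $C_7\rtimes C_3$, $2^{1+4}_-.D_{10}$. All of these occur.
\end{cor}

\begin{proof}
The group $Z(\BG^F)$ is cyclic or $C_2\times C_2$. In (d) with $|K|\le9$, the
group $E$ lies in $C_3$, in $C_7\rtimes C_3$, or in the semidihedral group of
order $16$, whose non-central involutions are reflections. For the last
assertion, use Proposition \ref{pr:examples} and the principal blocks of
$M_{22}$, $J_1$ and $ON$.
\end{proof}

\begin{cor}
\label{co:sylow}
Let $H$ be a non-abelian simple group with an abelian Sylow $p$-subgroup
$P\ne1$, and let $\tilde H/H$ be a Hall $p'$-subgroup of $\Out(H)$. Then
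$N_{\tilde H}(P)/C_{\tilde H}(P)$ has property {\rm(R)} on $\Omega_1(P)$ if and
only if $(H,p)\ne(ON,3)$.
\end{cor}

\begin{proof}
The case $H^2(H,\BF_p)=0$, the list of remaining groups and the failure for
$ON$ are in \cite[\S3]{Rou}. For $\PSL_2(q)$ and $p=2$ the automizer is
$\BF_4^\times$. For $\GA_6$, $\GA_7$, $M_{22}$, $\PSL_3(q)$ and $\PSU_3(q)$ we
have $P=C_3^2$, and the automizer in $H$ is $C_4$ or $Q_8$. Some element of
$\tilde H$ inverts $H^2(H,\BF_3)=\Lambda^2P^*$. So the automizer in $\tilde H$
is $C_8$, dihedral of order $8$ or semidihedral of order $16$. Each of these
has property (R) with $K=\BF_9$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
\label{se:proof}

Dividing by a central $p$-subgroup preserves blocks and their automizers, and
it preserves $V$ when the defect group is abelian. So we may replace $G$ by any
covering group of $\bar G$ involving the full $p'$-part of the multiplier. We
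then put $Z=Z(G)_p$, assume only that $D/Z$ is abelian, and have
$V=[\Omega_1(D/Z),E]$.

If $|V|\le9$, then (d) holds: every $p'$-subgroup of $\GL_2(2)$, $\GL_3(2)$ or
$\GL_2(3)$ normalizes a Singer cycle.

\subsection{Chevalley groups}
\label{se:chev}

Let $\BH$ be a connected reductive group with a Frobenius endomorphism $F$ over
$\BF_q$, where $p\nmid q$. We write $H=\BH^F$, and likewise for other letters.
Given an $F$-stable maximal torus $\BT$, we write $\CW_\BH$ for the Weyl group
and $F=q\phi$ on the cocharacter lattice $Y(\BT)$. A {\em rational component}
is an $F$-orbit of simple components. A {\em $p'$-character} is a character in
the Lusztig series of a $p'$-element. We use the following facts.

\begin{itemize}
\item[(F1)] The centralizer in $\BH$ of an abelian $p$-subgroup is reductive
and its group of components is a $p$-group \cite[Chapter 13]{CE2}.
\item[(F2)] Every block contains a $p'$-character \cite[Theorem 9.12]{CE2}.
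Restriction along a regular embedding is multiplicity free, and the orbit of a
$p'$-character under diagonal automorphisms has $p'$-length \cite{Lu}.
\item[(F3)] Unipotent characters do not depend on the isogeny type. They are
determined by their multiplicities in Deligne--Lusztig characters if all
components have type $\rA$, $\rB$, $\rC$ or $\rD$ \cite[\S6]{DM}. They are
fixed by diagonal and field automorphisms, and by all automorphisms in type
$\rE_6$ \cite[Theorem 2.5]{Ma2}.
\end{itemize}

\subsubsection{Toral pairs}

A {\em toral pair} $(Q,\lambda)$ of $\BH$ consists of a $p$-subgroup $Q$ of $H$
contained in a torus, and of a character $\lambda$ of $L/Q$ of defect zero,
where $\BL=C^\circ_\BH(Q)$. Then $Q=O_p(L)=Z(L)_p$. We put
$$R(Q,\lambda)=N_H(Q,\lambda)/L.$$
By (F1), a unique block $b_Q$ of $C_H(Q)$ covers the block of $\lambda$. The
pair {\em belongs} to $b$ if $(Q,b_Q)$ is a $b$-Brauer pair. In that case the
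Lusztig series of $\lambda$ induces that of $b$ \cite[Th\'eor\`eme 3.2]{BM}.

\begin{lemma}
\label{le:central}
Let $\BL$ be connected reductive, $Q$ a central $p$-subgroup of $L$ and
$\lambda$ a character of $L/Q$ of defect zero. Then $\lambda$ is a
$p'$-character. If $\BL'$ is an $F$-stable Levi subgroup with
${}^*R^\BL_{\BL'}\lambda\ne0$, then $Z(L')_p=Q$.
\end{lemma}

\begin{proof}
The $p'$-characters are trivial on $Q$, and $\lambda$ is the only character of
its block with that property. So (F2) gives the first assertion. It follows
that ${}^*R^\BL_{\BL'}\lambda$ is invariant under translation by $Z(L')_p$. By
the character formula, it vanishes on elements whose $p$-part is not in $Q$.
\end{proof}

\begin{lemma}
\label{le:exist}
Some toral pair $(Q,\lambda)$ belongs to any given block $b$ of $H$. If $b$ has
a defect group $D$ with $[D,D]\le Z(H)$, then up to conjugacy
$Q\trianglelefteq D$ and $D/Q$ is a Sylow $p$-subgroup of $R(Q,\lambda)$. The
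same holds for blocks of central $p'$-extensions of $H$, with $L$ replaced by
its inverse image.
\end{lemma}

\begin{proof}
Choose $Q$ maximal among the $p$-subgroups contained in a torus with
$\mathrm{Br}_Q(b)\ne0$. Take a $b$-Brauer pair $(Q,b_Q)$ and a block $f$ of $L$
covered by $b_Q$. If $x$ lies in a defect group of $f$, then
$\langle Q,x\rangle$ lies in a maximal torus of $\BL$ and
$\mathrm{Br}_{\langle Q,x\rangle}(b)\ne0$. So $x\in Q$, the block $f$ has
defect group $Q$, and we take for $\lambda$ its canonical character.

Let $(Q,b_Q)\le(D,b_D)$. As $[D,D]\le Z(H)_p\le Q$, the group $D$ normalizes
$Q$, so it is a defect group of the block $b_Q$ of $N_H(Q,b_Q)$. This is the
only block of that group covering $f$, and \cite[Theorem 15.1]{Al} gives the
result.
\end{proof}

From now on $\BG$ is simple and simply connected, $G=\BG^F$, and $b$ is a block
of $G$ with defect group $D$.

\begin{lemma}
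\label{le:toral}
If $D$ is abelian, then $b$ has a toral pair $(D,\lambda)$, and
$E=R(D,\lambda)$.
\end{lemma}

\begin{proof}
Let $\BL=C_\BG^\circ(D)$ and let $f$ be a block of $L$ covered by $b_D$. Since
$C_G(D)/L$ is a $p$-group, $f$ has the central defect group $D\cap L$, and its
stabilizer in $C_G(D)$ is $DL$. Let $\lambda$ be its canonical character. It is
enough to show that $D$ lies in a torus.

By Lemma \ref{le:central}, $\BL$ has an $F$-stable maximal torus $\BS$ with
$S_p=D\cap L$. The Levi subgroup $\BM=C_\BG(\BS)$ contains $D$. Let $P$ be a
$p$-subgroup of $N_M(D)$ containing $D$. It centralizes a maximal torus of
$\BL$, so it acts on $L$ by inner and diagonal automorphisms. By (F2) it fixes
$\lambda$, hence $b_D$. As $E$ is a $p'$-group, $P\le C_G(D)$, and so
$P\le DL$. But $P\cap L\le S_p\le D$. Thus $P=D$, and $D$ is a Sylow subgroup
of $M$.

The group $[\BM,\BM]$ is simply connected. If $p$ were a torsion prime for it,
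$M$ would have non-abelian Sylow $p$-subgroups. Indeed, it would involve some
$\SL_2(q^a)$ for $p=2$, both $\SL_3(q)$ and $\SU_3(q)$ for $p=3$, and all of
$\SL_5(q)$, $\SU_5(q)$, $\SU_5(q^2)$ for $p=5$. So $p$ is not a torsion prime
for $\BM$, and $D$ lies in a torus by \cite[Theorem 2.28]{St}.
\end{proof}

\subsubsection{Unipotent pairs}

\begin{lemma}
\label{le:twist}
Let $p\le3$, let $\eps=\pm1$ satisfy $\eps\equiv q\pmod p$, and put
$w=\eps\phi$. Let $Q\le T_p$ and $\BM=C_\BH^\circ(Q)$. If the $p'$-part of $w$
lies in $\CW_\BH$, then it lies in $\CW_\BM$. In that case, $w$ is a
$p$-element if $\BM=\BT$; and if $p=3$, the rational components of $\BM$ of
type $\rA$ have the form $\rA_n(\eps q^a)$ with $a$ a power of $3$.
\end{lemma}

\begin{proof}
The element $w$ acts on $Q$ by raising to the power $\eps q^{-1}$, which is
$1$ modulo $p$. So its $p'$-part centralizes $Q$, and lies in $\CW_\BM$ by
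(F1). Hence $w$ induces an automorphism of $p$-power order of the Dynkin
diagram of $\BM$.
\end{proof}

\begin{lemma}
\label{le:unip}
Let $(Q,\mu)$ be a toral pair of $\BH$ with $\mu$ unipotent, and let
$\BM=C^\circ_\BH(Q)$. Let $\eps=\pm1$.
\begin{itemize}
\item[(i)] $\BM$ has no rational component $\rA_n(\eps q^a)$ with
$p\mid q^a-\eps$. If $p=3$, it has none of type $\rE_6(\eps q^a)$ with
$3\mid q^a-\eps$. If $p=2$, all its components have type $\rG_2$, $\rF_4$,
$\rE_6$ or $\rE_8$.
\item[(ii)] $Q=Z^\circ(\BM)^F_p$. In particular $\BM$ is a Levi subgroup and
$N_H(Q)=N_H(\BM)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_1$ be the finite simply connected group attached to a rational
component. Then $\mu$ gives a unipotent character of $M_1/Z(M_1)$ of defect
zero. In the cases listed in (i) there is no such character. This follows from
the hook formula in type $\rA$, from \cite[Theorem 21.14]{CE2} for classical
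groups and $p=2$, and from the degrees in \cite[\S13.9]{Car} for ${}^3\rD_4$,
$\rE_6$, ${}^2\rE_6$ and $\rE_7$.

By (i), $p\nmid|Z(M_1)|$ for every rational component. So $\mu(1)$ and
$[M:Z^\circ(\BM)^F]$ have the same $p$-part, which gives (ii).
\end{proof}

\begin{prop}
\label{pr:unip}
Assume moreover that $R=R(Q,\mu)$ is a $p'$-group. Then $R$ acts faithfully on
$\Omega_1(Q)$ as a reflection group. It is a product of irreducible reflection
groups, at most one for each rational component of $\BH$. If $p=2$, then $R=1$.
\end{prop}

\begin{proof}
The action is faithful by (F1). We have $R=\prod R_i$, with one factor for each
rational component. Let $\bar\BM_i$ be the image of $\BM$ in the adjoint group
of that component, and let $\bar Q_i=Z^\circ(\bar\BM_i)^F_p$. By Lemma
\ref{le:unip}, $\bar Q_i$ and $\mu$ give a toral pair with group $R_i$.

The kernel of the surjection $Z^\circ(\BM)\to Z^\circ(\bar\BM_i)$ is
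centralized by $R_i$. By Lang's theorem, so is the cokernel of $Q\to\bar Q_i$.
Coprime action gives $[Q,R_i]\simeq[\bar Q_i,R_i]$, and the other $R_j$
centralize this group. Replacing $F$ by a power, we may thus assume that $\BH$
is simple and adjoint. We may also assume $\BM\ne\BH$. Take $\BT\subset\BM$,
and let $\delta\le3$ be the order of $\phi$ modulo $\CW_\BH$.

Suppose $p=2$. If $\BM=\BT$, then $R=C_{\CW_\BH}(\phi)$ has even order: it
contains $-1$ if $\delta=3$, and otherwise $\phi$ is a $2$-element by Lemma
\ref{le:twist}. If $\BM\ne\BT$, then $\BM$ has type $\rE_6$ and $\BH$ has type
$\rE_7$ or $\rE_8$. By (F3), $-1\in\CW_\BH$ gives an involution of $R$. Both
cases are impossible.

Suppose $p=\delta=3$. Lemmas \ref{le:twist} and \ref{le:unip} show that
$\BM=\BT$ and that $\pm\phi$ is a $3$-element for one choice of sign. Then $3$
divides the order of $R=C_{\CW_\BH}(\phi)$, which is again impossible.

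So $p$ is odd and prime to $\delta$. The $p$-part $\phi^m$ of $\phi$ lies in
$\CW_\BH$ and defines an element of $N_H(\BM)/M$. That element acts on the
diagram of $\BM$ as $F^m$ does, so it fixes $\mu$ by (F3). As $R$ is a
$p'$-group, $\phi^m\in\CW_\BM$. Hence $\phi$ has $p'$-order on
$\Lambda=Y(Z^\circ(\BM))\otimes\BZ_p$.

Let $e$ be the order of $q$ modulo $p$. It follows that $Q$ lies in the Sylow
$\Phi_e$-torus of $Z^\circ(\BM)$, so $\BM$ is $e$-split. By Lemma
\ref{le:central}, $\mu$ is $e$-cuspidal. Also, $\Omega_1(Q)$ is the reduction
modulo $p$ of the $\zeta$-eigenspace of $\phi$ on $\Lambda$, where
$\zeta\in\BZ_p$ is the root of unity of order $e$ congruent to $q^{-1}$.

By \cite[\S3 and the tables]{BMM}, the relative Weyl group of a proper
unipotent $e$-cuspidal pair of a simple group acts on this eigenspace as an
irreducible complex reflection group. As $p\nmid|R|$, this remains true modulo
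$p$.
\end{proof}

\subsubsection{Jordan decomposition}

Fix a regular embedding $\BG\subset\tilde\BG$, and write
$\tilde\BL=\BL Z(\tilde\BG)$ for subgroups $\BL$ of maximal rank. Let
$(Q,\lambda)$ be a toral pair of $\BG$, with $\BL=C^\circ_\BG(Q)$ and
$R=R(Q,\lambda)$. In type $\rE_8$ we assume that $Q$ is not cyclic.

Choose a $p'$-character $\tilde\lambda\in\CE(\tilde L,\tilde s)$ above
$\lambda$, and an $F$-stable maximal torus $\BT$ of $\BL$ with
$\tilde s\in\tilde T^*$. Let $\tilde R$ be the stabilizer of $\tilde\lambda$ in
$N_G(Q)/L$. Let $\BH$ be the connected reductive group with maximal torus $\BT$
whose coroots are the roots of the connected group
$C_{\tilde\BG^*}(\tilde s)$. It need not be a subgroup of $\BG$. If $\lambda$
is unipotent we take $\tilde s=1$, so that $\BH=\BG$ and $\tilde R=R$.

\begin{lemma}
\label{le:jordan}
There is a toral pair $(Q,\mu)$ of $\BH$, with $\mu$ unipotent, and an
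isomorphism $\tilde R\simeq R(Q,\mu)$ compatible with the actions on $Q$.
The group $R\cap\tilde R$ is normal in $R$ and in $\tilde R$, and both
quotients are $p'$-groups isomorphic to subquotients of $Z(G)$.
\end{lemma}

\begin{proof}
Let $\BM=C_\BH^\circ(Q)$. The group $(\CW_\BL\cap\CW_\BH)/\CW_\BM$ is a
$p$-group by (F1). It is also the group of components of the centralizer of the
$p'$-element $\tilde s$ in $\tilde\BL^*$, hence a $p'$-group. So it is trivial.

Lusztig's Jordan decomposition \cite{Lu} therefore gives a bijection from
$\CE(\tilde L,\tilde s)$ to $\CE(M,1)$, which preserves defects up to the
factor $[\tilde T:T]$, and multiplicities in Deligne--Lusztig characters up to
fixed signs. Let $\mu$ correspond to $\tilde\lambda$. By (F2),
$\tilde\lambda(1)_p=\lambda(1)_p$. So $|M|_p/\mu(1)_p=|Q|$, and $(Q,\mu)$ is a
toral pair.

The stabilizer of $\CE(\tilde L,\tilde s)$ in $N_G(Q)/L$ is
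$$\bigl(N_{\CW_\BH}(Q)\CW_\BL/\CW_\BL\bigr)^F
=\bigl(N_{\CW_\BH}(Q)/\CW_\BM\bigr)^F=N_H(Q)/M.$$
It permutes the Deligne--Lusztig characters on the two sides in the same way.
By (F3), the bijection is equivariant if $\BM$ has no exceptional component.
Otherwise, by our assumption on $Q$, there are two possibilities. Either
$\BL=\BG$, and the group above is trivial. Or $\BL$ and $\BM$ both have type
$\rE_6$, and we may take for the bijection the multiplication by a linear
character, which is equivariant. This proves the first assertion.

The group $N_G(Q)$ acts trivially on
$A=\tilde L/LZ(\tilde G)$, which is isomorphic to $Z(G)$. So $\tilde R$ acts by
translations on the $A$-orbit of $\lambda$, with kernel $R\cap\tilde R$. That
orbit has $p'$-length by (F2). Likewise $R$ acts by translations on the
$\Irr(A)$-orbit of $\tilde\lambda$, with the same kernel. These translations
have $p'$-order, because $R$ sends $\tilde\lambda$ to $p'$-characters.
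\end{proof}

The next lemma will give $\tilde R\le R$. It uses a theorem of Cabanes and
Sp\"ath (\cite[Theorem 4.1]{CS} in type $\rA$, \cite[Theorem A]{Sp} in
general): for a simple simply connected group, if a group of graph and field
automorphisms stabilizes an orbit of characters under diagonal automorphisms,
then it fixes a member of that orbit.

\begin{lemma}
\label{le:inner}
Let $\BL$ be an $F$-stable Levi subgroup of $\BG$ and
$\tilde\lambda\in\Irr(\tilde L)$. If $n\in N_G(\BL)$ fixes $\tilde\lambda$,
then it fixes every constituent of $\tilde\lambda|_L$.
\end{lemma}

\begin{proof}
Fix a pinning of $\BG$, with simple roots $\Delta$, and write $\dot u$ for the
Tits lift of $u\in\CW_\BG$. We may assume that $\BL$ is the standard Levi
subgroup of $I\subset\Delta$ and that $F=\mathrm{ad}(\dot w)F_0$, where $F_0$
preserves the pinning and $wF_0(I)=I$. A Tits lift sending a simple root to a
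simple root respects the pinning on their root subgroups
\cite[9.3.5]{Spr2}. In particular $F$ preserves the pinning of $\BL$.

By \cite[Lemma 2.1.A]{LS}, the product $\dot x\dot y$ is the Tits lift of $xy$
multiplied on the left by $\gamma(-1)$, where $\gamma$ is the sum of the
$\alpha^\vee$ with $\alpha>0$, $x^{-1}\alpha<0$ and $(xy)^{-1}\alpha>0$. If
$x^{-1}I$ and $(xy)^{-1}I$ lie in $\Delta$, this set of roots is stable under
$\CW_\BL$, so $\gamma(-1)\in Z^\circ(\BL)$.

Now $n\in\BL\dot u$ with $u(I)=I$ and $uw=wF_0(u)$. Applying the previous
remark to both sides of this equality gives $F(\dot u)\in Z^\circ(\BL)\dot u$.
By Lang's theorem, after multiplying $n$ by an element of $L$, we may assume
that $n\in Z^\circ(\BL)\dot u$. So $n$ preserves the pinning of $\BL$.

The group $L'=[\BL,\BL]^F$ is a direct product of finite simply connected
groups, and $\tilde L$ induces all its diagonal automorphisms. The constituents
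of $\tilde\lambda|_{L'}$ form an $n$-stable $\tilde L$-orbit. For each cycle of
$n$ on the factors, of length $k$ say, $n^k$ acts on a factor as a graph and
field automorphism. By the theorem quoted above, $n$ fixes a constituent
$\lambda'$ of $\tilde\lambda|_{L'}$. That restriction is multiplicity free, so
exactly one constituent of $\tilde\lambda|_L$ lies above $\lambda'$, and $n$
fixes it. Since $[n,\tilde L]\le L$, it fixes the others as well.
\end{proof}

\begin{prop}
\label{pr:abelian}
Assume $D$ is abelian and not cyclic. Then $\tilde R$ is a normal reflection
subgroup of $E$, and $E/\tilde R$ is isomorphic to a subquotient of $Z(G)$. If
$b$ is unipotent, then $E=\tilde R$ is trivial or irreducible on $V$.
\end{prop}

\begin{proof}
Take $Q=D$ and $R=E$ (Lemma \ref{le:toral}). By Lemma \ref{le:jordan},
$\tilde R$ is a $p'$-group, so Proposition \ref{pr:unip} applies to it. It
remains to see that $\tilde R\le R$. This holds if $p=2$, since $\tilde R=1$.
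It holds by Lemma \ref{le:jordan} if $Z(G)$ is a $p$-group, and by Lemma
\ref{le:inner} if $\BL$ is a Levi subgroup, in particular if $p$ is good.

What is left is $\BG$ of type $\rE_7$, $p=3$, and $\BL$ of type $\rA_5\rA_2$ or
$3\rA_2$. In the first case $D$ would be cyclic. In the second, $Z^\circ(\BL)$
is the connected centre of a Levi subgroup of type $\rE_6$ and contains
$Z(\BG)$. Then $\tilde L=LZ(\tilde L)$, so $\lambda=\tilde\lambda|_L$.
\end{proof}

\subsubsection{Defect groups abelian modulo the centre}

\begin{prop}
\label{pr:nonabelian}
Assume $1\ne[D,D]\le Z=Z(G)_p$. Then either $p\le3$ and $|V|\le p^2$, or the
first alternative of Theorem \ref{th:main}{\rm(e)} holds.
\end{prop}

\begin{proof}
Let $b$ lie in the series of the $p'$-element $s$. Suppose that
$C_{\BG^*}(s)$ is connected, and let $\BX$ be dual to the smallest Levi
subgroup containing it. By \cite[Theorem 1.1 and \S7]{BDR}, $b$ shares its
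defect group and its automizer with a block $c$ of $X$ in the series of $s$.

Suppose further that $s$ is central in $\BX^*$ and that Lemma
\ref{le:unip}(i) excludes every rational component of every Levi subgroup of
$\BX$. By Lemma \ref{le:exist} and Brauer's third main theorem, the only
unipotent block of $X$ is then the principal one. So
\begin{equation}
D\text{ is a Sylow subgroup of }X\text{ and }E=N_X(D)/DC_X(D).\tag{$*$}
\end{equation}
As $Z\ne1$, there are three cases.

\smallskip
{\em $G=\SL_n(\eps q)$ with $p\mid q-\eps$.} The argument above applies to
$\GL_n(\eps q)$. It gives $D=\tilde D\cap G$, with $\tilde D$ a Sylow subgroup
of $\prod_i\GL_{m_i}((\eps q)^{a_i})$ and $n=\sum m_ia_i$. Some $m_i$, say
$m_1$, is at least $p$. So $D$ contains a Sylow subgroup $P$ of
$\SL_p((\eps q)^{a_1})$, which is non-abelian. The commutators of $P$ are
scalar matrices in $G$, so $n=pa_1$ and $P/Z(P)$ is abelian. This forces
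$p\le3$, $|P|=p^3$ and $p\nmid a_1$. The last condition gives $D=P$, so
$|V|\le p^2$.

\smallskip
{\em $p=2$ and $\BG$ has type $\rB$, $\rC$, $\rD$ or $\rE_7$.} Here
$C_{\BG^*}(s)$ is connected, and $1\ne[D,D]\le Z\cap[\BX,\BX]$. This excludes
$\BX$ of type $\rE_6$.

If $\BX$ has only classical components, then $s$ is central in $\BX^*$ and
$(*)$ holds. Write $[\BX,\BX]^F=\prod X_i$. Each $X_i/Z(X_i)$ has abelian Sylow
$2$-subgroups. So $X_i$ is some $\SL_2(q^a)$ with Sylow subgroup $Q_8$, and
$Z(X_i)\le Z$. The involution of $X_i$ is $\prod_{\alpha\in I_i}\alpha^\vee(-1)$,
where the $I_i$ are disjoint sets of simple roots. Distinct central involutions
exist only in type $\rD_{2n}$, and there their supports meet. So there is a
single factor. Then $[D,N_X(D)]\le Q_8$ and $|V|\le4$.

If $\BX=\BG$ has type $\rE_7$ and $s=1$, take a toral pair as in Lemma
\ref{le:exist}. As $b$ is not principal, $\BL$ is not a torus. By Lemma
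\ref{le:unip} it has type $\rE_6$, so $Q$ is cyclic and $[D:Q]\le2$. Again
$|V|\le4$. The remaining possibility, where $C_{\BG^*}(s)$ has type
$\rA_5\rA_2$, is excluded below.

\smallskip
{\em $p=3$ and $G=\rE_6(\eps q)$ with $3\mid q-\eps$.} Again $C_{\BG^*}(s)$ is
connected and $Z\le[\BX,\BX]$. So $\BX$ has type $2\rA_2$, $2\rA_2\rA_1$,
$\rA_5$ or $\rE_6$.

In the first three cases $[\BX,\BX]^F=X_1\times X_2$, where $X_2$ is $1$ or
$\SL_2(q)$. As $F$ fixes $Z$, the group $X_1$ is $\SL_3(\eps q)^2$,
$\SL_3(q^2)$ or $\SL_6(\eps q)$. So $(*)$ holds. Since $|[D,D]|=3$, we get
$X_1=\SL_3(q^2)$, with Sylow subgroup of order $27$ and centre $Z$. The Sylow
$3$-subgroups of $\PGL_3(q^2)$ are non-abelian, so $X$ induces only inner
automorphisms on $X_1$. Thus $X/Z=\PSL_3(q^2)\times C$, where $[C,C]$ embeds in
$X_2$. The first factor contributes $Q_8\le\SL_2(3)$ acting on a plane. The
second contributes at most a group of order $2$ acting on a line. This gives
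the conclusion.

If $\BX=\BG$ and $s=1$, take a toral pair as in Lemma \ref{le:exist}. Then
$\BL$ is not a torus, and by Lemmas \ref{le:twist} and \ref{le:unip} it has
type $\rD_4$ or $\rD_5$. As $3$ divides $|R|$, it has type $\rD_4$ and
$[D:Q]=3$. An element $r\in R$ of order $3$ has three fixed points on the
two-dimensional torus $Z^\circ(\BL)$. So $|Q|\le3\,|[Q,r]|\le9$ and
$|D/Z|\le9$. The remaining possibility is that $C_{\BG^*}(s)$ has type
$\rA_5\rA_1$.

\smallskip
We now exclude the two possibilities left over. Take a toral pair as in Lemma
\ref{le:exist}, and $\BH$, $\BM$ as in Lemma \ref{le:jordan}. Then $R=\tilde R$,
since $Z(G)$ is a $p$-group. In type $\rE_7$, the odd part of $\phi$ lies in
$\CW_\BH=\GS_6\times\GS_3$. In type $\rE_6$, the element $\eps\phi$ lies in the
self-normalizing subgroup $\CW_\BH=\GS_6\times\GS_2$ of $\CW_\BG$. By Lemmas
\ref{le:twist} and \ref{le:unip}, $\BM=\BT$, and $\phi$ (resp. $\eps\phi$) is a
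$p$-element.

So $R=C_{\CW_\BH}(\phi)$ contains a transposition $r\in\GS_3$ (resp. a
$3$-cycle $r\in\GS_6$). This is a Coxeter element of a subsystem $\Psi$ of type
$\rA_{p-1}$. As $r$ is conjugate into $D/Q$, we have $[Q,r]\le Z$. But $[Q,r]$
also lies in the subgroup $\SL_p$ attached to $\Psi$, which meets $Z$
trivially. So $r$ centralizes $Q$. The simple coroots of $\Psi$ are part of a
basis of $Y(\BT)$, so the roots of $\Psi$ vanish on $Q$. This contradicts
$\BM=\BT$.
\end{proof}

\begin{rem}
The first alternative of (e) occurs for $\rE_6(4)$. Take $\BX$ of type
$2\rA_2\rA_1$ with $[\BX,\BX]^F=\SL_3(16)\times\SL_2(4)$, and $s$ of order $5$
in the centre of $X^*$.
\end{rem}

\subsection{Exceptional multipliers}

Keep the notation of \S\ref{se:chev}. Let $\hat G$ be an exceptional cover of
$G$, with kernel $A$ of order a power of the defining characteristic. Let $b$
be a block of $\hat G$ with $D/Z$ abelian, and take $(Q,\lambda)$ as in Lemma
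\ref{le:exist}.

Suppose $\BL$ is a torus. Then $C_G(D)\le C_G(Q)$ has order prime to $|A|$, so
$C_{\hat G}(D)=C_G(D)\times A$ canonically. The first component of $b_D$ has
the same defect group and the same stabilizer as $b_D$. It defines a block of
$G$ with the same $D$ and $E$, and \S\ref{se:chev} applies.

This settles $p\ge5$. Indeed, the non-cyclic Sylow subgroups occur in
$\rG_2(4)$, $\rD_4(2)$, $\rF_4(2)$ and ${}^2\rE_6(2)$; they have order $p^2$
and are centralized by a maximal torus only.

So let $p\le3$, with $\BL$ not a torus. We show that $|V|\le9$. We leave aside
groups treated in other subsections, and those whose $p$-rank already gives
this bound. Note that $O_p(L)=Q$ is central in $L$. So $\BL$ has no rational
component $\rA_1(3)$ if $p=2$, and none of type $\rA_1(2)$ or ${}^2\rA_2(2)$
if $p=3$. We use the normalizers of parabolic subgroups given in \cite{Ho}.

For $p=2$ the groups are ${}^2\rA_3(3)$ and $\rB_3(3)$. In the first, $\BL$ is
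a Levi subgroup of semisimple rank at least $2$, so $Q/Z$ is cyclic and
$|R|\le2$. In the second, the image of $\BL$ in $\SO_7$ is $\SO_7$, $\GL_3$,
$\SO_6$, $\SO_5\times\SO_2$ or $\SO_4^-\times\SO_2$, and $|R|\le4$. Again $Q/Z$
is cyclic; in the last case this is because $-1\notin\Omega_4^-(3)$. So $D/Z$
has rank at most $3$.

For $p=3$ the groups are $\rC_3(2)$, $\rD_4(2)$, $\rF_4(2)$, ${}^2\rA_5(2)$ and
${}^2\rE_6(2)$. In all of them $-\phi\in\CW_\BG$. By Lemma \ref{le:twist}, the
components of $\BL$ of type $\rA_1$ or $\rA_2$ are permuted in cycles of length
$3$. So $\BL$ is a Levi subgroup, or has type $3\rA_2$ in $\rE_6$. A torus of
dimension $d$ has at most $3^d$ rational points.

In the first three groups, $\BL$ is $\BG$ or has type $\rB_2$, $3\rA_1$,
$\rA_3$, $\rB_3$ or $\rC_3$. Then $|Q|\le9$ and $3\nmid|R|$. In the last two,
$\BL$ is $\BG$ or has type $3\rA_1$, $\rA_3$, $\rA_4$, $\rA_5$, $\rD_4$,
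$\rD_5$ or $3\rA_2$. For $\rA_3\subset\rE_6$ we have $|Q|\le27$ and
$3\nmid|R|$. In the other cases $|Q|\le9$ and $|R|_3\le3$; for
$3\rA_1\subset\rE_6$ the central torus has order $\Phi_2(2)\Phi_6(2)=9$. Thus
$|D/Z|\le9$ in every case.

\subsection{Alternating groups}

Let $\bar G=\GA_n$. If $n\le7$, then $|V|\le9$. If $p=2$, then $D/Z$ is a Sylow
subgroup of some $\GA_{2r}$, so it has order at most $4$.

Let $n\ge8$, $p>2$ and $G=2.\GA_n$. Then $D$ is a Sylow subgroup of some
$\GS_{pr}$ (see \cite{Ca} for faithful blocks), with $r<p$, and
$C_G(D)=D\times2.\GA_{n-pr}$. The even elements of $N_{\GS_{pr}}(D)$ lift to
elements centralizing $2.\GA_{n-pr}$, so they fix $b_D$. As
$N_{\GS_{pr}}(D)/D=\BF_p^\times\wr\GS_r$, case (b) holds.

\subsection{Defining characteristic}

Blocks have full defect or defect zero \cite{Hu}. So $\bar G=\PSL_2(K)$, $V=K$
and $E$ is the group of squares in $K^\times$. The groups $\rB_2(2)'$,
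$\rG_2(2)'$ and ${}^2\rG_2(3)'$ are treated as $\GA_6$, $\PSU_3(3)$ and
$\PSL_2(8)$. The non-principal $2$-blocks of the Tits group have defect zero
\cite{Atl}.

\subsection{Suzuki and Ree groups}

Let $p$ be different from the characteristic. The Sylow subgroups are cyclic,
except for ${}^2\rG_2$ with $p=2$, where $|V|\le8$, and for ${}^2\rF_4$, whose
$p$-rank is at most $2$. This leaves ${}^2\rF_4$ with $p\ge5$ and $D$ of rank
$2$. The Tits group is included in the next subsection.

Here $C_\BG(D)$ is a maximal torus $\BT$ and $D=T_p$ (see \cite{Ma1}). So $E$
is the stabilizer in $\CW_\BG^F$ of a character of $T$. That is, $E$ is the
centralizer of $\phi$ in the Weyl group $\CW'$ of a connected centralizer in
the dual group. The orders of $\CW_\BG$ and $\phi$ are prime to $p$. So
$\Omega_1(D)$ lifts, after extending scalars, to an eigenspace of $\phi$ in
characteristic $0$, which is regular since $C_\BG(D)=\BT$. By Springer's
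theorem \cite[Theorem 6.4]{Spr1} applied to $\CW'\phi$, the group $E$ is a
reflection group. For the principal block it is dihedral of order $16$, $G_8$
or $G_{12}$. So (a) holds.

\subsection{Sporadic groups}

We take $Z=1$. By \cite{No}, a non-cyclic abelian defect group has order $p^2$,
except for blocks of $J_1$ and $Co_3$ with $|D|=8$ and for the principal
$3$-block of $ON$. So only the latter and the primes $p\ge5$ remain.

For $p\ge5$, the table lists the groups that occur \cite{No}, together with the
Tits group. It gives $C=C_{\bar G}(D)/D$ and an irreducible reflection subgroup
$W_0$ of $A=N_{\bar G}(D)/C_{\bar G}(D)$, read from \cite{Atl,Wi}. For $Co_1$
and $p=5$, the normalizer lies in $(\GA_5\times J_2){:}2$.

$$\begin{array}{|c|c|c|c|c|}
\hline
\bar G & p & C & W_0 & [A:W_0]\\
\hline
J_2 & 5 & 1 & G(6,6,2) & 1\\
Suz,\ Co_1 & 5 & 1,\ \GA_5 & G(6,6,2) & 2\\
He,\ {}^2\rF_4(2)' & 5 & 1,\ 1 & G(4,2,2) & 3\\
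Fi_{22},\ Fi_{23},\ Fi_{24}' & 5 & 1,\ C_2,\ \GA_4 & G_8 & 1\\
BM,\ M & 5 & \GS_5,\ \PSU_3(5) & G_8 & 1\\
Co_1 & 7 & 1 & G_5 & 1\\
Th,\ BM,\ M & 7 & 1,\ C_2^2,\ \PSL_2(7) & G_5 & 2\\
M & 11 & 1 & G_{16} & 1\\
\hline
\end{array}$$

The group $E$ is the stabilizer in $A$ of a character of defect zero of the
inverse image of $C$. Given its degree and its restriction to $Z(G)$, this
character is unique, so that $E=A$, unless $C$ is $C_2$, $\GA_4$, $\GS_5$ or
$C_2^2$. In the first three cases there are at most three such characters. So
$E$ has index at most $3$ in $G_8$, and is $G_8$, $G(4,1,2)$ or $G(4,2,2).3$.
In the last case, $G_5$ centralizes $C$ and has no quotient of order $2$. So it
centralizes the inverse image of $C$, and $G_5\le E$. Thus (c) holds.

Finally let $G=ON$ and $p=3$. Then $V=\BF_3^4$ and $E=O.D_{10}$ with
$O=2^{1+4}_-$ \cite{Atl}. The subgroup $O$ is irreducible. As
$H^2(G,\BF_3)=(\Lambda^2V^*)^E$ is non-zero (compare \cite[\S3]{Rou}), $E$
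preserves a symplectic form, and so $W=1$. The non-central involutions of $O$
are symplectic reflections, and they generate $O$.

Let $t\in E/O$ be an involution. The module $O/Z(O)$ is free over
$\langle t\rangle$, so the squares of the elements lifting $t$ cover all its
$t$-fixed vectors. One of the five non-zero singular vectors is fixed by $t$.
Hence $t$ has a lift $g$ such that $g^2$ is a non-central involution of $O$. On
the plane fixed by $g^2$, the element $g$ acts as an element of $\SL_2(3)$ of
order at most $2$, that is, as $\pm1$. So one of $\pm g$ is a symplectic
reflection lifting $t$. Since $D_{10}$ is generated by involutions, $E$ is
generated by symplectic reflections (compare the quaternionic reflection group
of order $320$ in \cite{Co}). This gives (e) and completes the proof.
\hfill$\square$

\end{document}
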